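\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ipcw}{\mathrm{IPCW}}

\title{Aalen--Johansen as an augmented IPCW estimator\\ under arbitrary censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mao (2026) proved that the Aalen--Johansen estimator equals an augmented inverse probability of censoring weighted estimator when all subjects share one working censoring function. We extend this identity to arbitrary subject-specific functions, with ties allowed. A remainder appears, and it vanishes in every sample if and only if the working probability of remaining uncensored is determined by the current state. If the weights are bounded and differ by at most $\omega$, the remainder is at most of order $\omega\{\log(1/\omega)\}^{K-1}$ with $K+1$ states, and of order $\omega J^{1/2}$ with $J$ transitions per subject. These are also the exact orders of the worst-case bias under dependent censoring. If neither $K$ nor $J$ is restricted, arbitrarily weak dependence can cause a bias approaching the whole censored fraction. We also find the exact worst-case bias under bounded censoring hazards and the exact worst-case efficiency under independent censoring.
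\end{abstract}

\section{Background}
Let a process $Y$ move among the states $0,\ldots,K$, where $K\ge1$, and let $p(t)$ be the row vector of occupation probabilities $p_k(t)=\pr\{Y(t)=k\}$. From right-censored data, Aalen and Johansen (1978) estimate it by
\begin{equation}\label{eq:aj}
 \widehat p(t)=\widehat p(0)\widehat P(0,t),\qquad
 \widehat P(s,t)=\prod_{s<u\le t}\{I+\mathrm d\widehat\Lambda(u)\}.
\end{equation}
Here $\widehat p(0)$ holds the initial proportions. Row $j$ of $I+\mathrm d\widehat\Lambda(u)$ is the empirical distribution of $Y(u)$ among the subjects at risk in $j$ just before $u$, or row $j$ of $I$ if there are none.

Under independent censoring, consistency of \eqref{eq:aj} does not require the Markov property (Datta and Satten, 2001; Glidden, 2002). Overgaard (2019) obtains it, under regularity conditions, whenever the observable transition rates equal the marginal ones. Yan et al.\ (2026) write \eqref{eq:aj} as a weighted average. Mao (2026, Theorem~1) explains the robustness by an exact identity: \eqref{eq:aj} is an inverse probability of censoring weighted (IPCW) estimator plus an augmentation built from $\widehat P(s,t)$. The working censoring function in that identity must be common to all subjects and have no jumps at the observed transitions.

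In practice, withdrawal often depends on the course of disease. For this case Datta and Satten (2002) put subject-specific weights into $\widehat\Lambda$, and Maltzahn et al.\ (2026) develop augmented IPCW estimators. The unweighted estimator can then be biased (Gunnes et al., 2007). This raises two questions. For which censoring mechanisms does the identity survive, and how far can it fail for the others?

We answer both. Theorem~\ref{thm:id} gives the identity for arbitrary weights, with a necessary and sufficient condition for its remainder to vanish. Theorem~\ref{thm:rem} bounds the remainder in every sample. Theorem~\ref{thm:bias} shows that the bounds have the best possible order and determine the worst-case bias. Section~\ref{sec:const} gives two consequences with exact constants.

\section{Aalen--Johansen as augmented IPCW with arbitrary weights}
\subsection{Observed data and the weights}
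Fix $t>0$ and a set of permitted transitions. A state is transient if some exit from it is permitted. Let $\mathcal Y$ be the set of right-continuous paths on $[0,t]$ with finitely many transitions, all permitted. Subject $i=1,\ldots,n$ has a path $Y_i\in\mathcal Y$, observed on $[0,C_i]$, and is at risk in $j$ at $s$ if $C_i\ge s$ and $Y_i(s-)=j$. Ties of every kind are allowed. Censoring after absorption does not affect \eqref{eq:aj}, so it may be defined as we please.

Give each subject a working probability $G_i^*(s)$ of the event $C_i\ge s$. We require only that $G_i^*$ be positive, nonincreasing and left-continuous on $[0,t]$, with $G_i^*(0)=1$. It may depend on the path, on covariates, or on the whole sample. With $W_i(s)=I(C_i\ge s)/G_i^*(s)$, define
\[
 \widehat p_k^{\ipcw}(t)=n^{-1}\sum_{i=1}^nW_i(t)I\{Y_i(t)=k\},\qquad
 \widehat U_k(t)=-n^{-1}\sum_{i=1}^n\int_{[0,t)}\widehat P_{Y_i(s),k}(s,t)\dd W_i(s).
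\]
The second term is the usual augmentation, because $-\mathrm dW_i(s)=\mathrm dM_i^C(s)/G_i^*(s+)$ for the working censoring martingale $M_i^C$. To recover the terms in Mao (2026), let $D_i$ be the absorption time, set $C_i=\infty$ if absorption is observed, and take $G_i^*(s)=G^*\{(D_i\wedge s)-\}$.

\begin{definition}
A censoring model $G_i^*(s)=G^*(s\mid Y_i)$, defined on all of $\mathcal Y$, is \emph{state-determined} if $G^*(s\mid y)=G^*(s\mid y')$ whenever $0<s\le t$ and $y(s-)=y'(s-)$ is transient.
\end{definition}

Independent censoring is state-determined. It remains so in the progressive illness--death model if we add a fixed probability of withdrawal immediately after relapse. A censoring \emph{hazard} that depends on the current state does not in general qualify, since its integral records the states visited earlier.

\subsection{A finite-sample identity and its remainder}
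Let $\overline W_j(s)$ be the mean of $W_i(s)$ over the subjects at risk in $j$ at $s$.

\begin{theorem}\label{thm:id}
In every sample and for all working functions,
\begin{equation}\label{eq:id}
 \widehat p_k(t)=\widehat p_k^{\ipcw}(t)+\widehat U_k(t)-\widehat R_k(t),
\end{equation}
where, with $s$ ranging over the observed transition times,
\begin{equation}\label{eq:rem}
 \widehat R_k(t)=n^{-1}\sum_{s\le t}\ \sum_{i:C_i\ge s}\{W_i(s)-\overline W_{Y_i(s-)}(s)\}\widehat P_{Y_i(s),k}(s,t).
\end{equation}
Moreover,
\begin{itemize}
\item[(i)] a model $G^*(s\mid y)$ gives $\widehat R_k(u)=0$ for all $k$, all $u\le t$ and every sample if and only if it is state-determined;
\item[(ii)] if $\widehat\Lambda$ is computed with weights $W_i(s)$, as in Datta and Satten (2002), then \eqref{eq:id} holds without remainder for all working functions.
\end{itemize}
\end{theorem}

The proof, in Appendix~A, is a summation by parts along each path. The identity of Mao (2026) is the special case of a common working function. Part (ii) is a multistate, continuous-time counterpart of a result of Xu et al.\ (2026, Proposition~1) for the weighted Kaplan--Meier estimator. Fitting predictions so that weighted residuals cancel is a familiar device (Bang and Robins, 2005).

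Every transition contributes to \eqref{eq:rem}. If the weights differ by $\omega$, a termwise bound is therefore proportional to $\omega\widehat J$, where $\widehat J$ is the average number of observed transitions per subject. Much more is true.

\begin{theorem}\label{thm:rem}
Suppose that, at each $s\le t$, the weights of the subjects at risk in transient states are at most $B$ and differ by at most $\omega$, where $0<\omega\le B$. Then, in every sample,
\begin{align}
 |\widehat R_k(t)|&\le\omega\big[\widehat J\,\widehat p_k(t)\{1-\widehat p_k(t)\}\big]^{1/2},\label{eq:J}\\
 |\widehat R_k(t)|&\le c_K\,\omega\{\log(eB/\omega)\}^{K-1},\label{eq:K}
\end{align}
where $c_K$ depends only on $K$.
\end{theorem}

\subsection{Interpretation}
Bound \eqref{eq:J} is free of the number of states. In the progressive illness--death model, for instance, it gives $|\widehat R_k(t)|\le\omega/\sqrt2$. Bound \eqref{eq:K} is free of the number of transitions. On a fixed state space, the identity is thus stable under perturbation of the weights, however often subjects relapse and recover.

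Both bounds are proved in Appendix~B. They rest on the fact that $\widehat P_{Y(s),k}(s,t)$ is a bounded martingale under the fitted Markov model. For \eqref{eq:K} we adapt the random-restriction method of Brody and Verbin (2010) and Steinberger (2013), who found the same power of the logarithm for branching programs of bounded width. Two further steps are needed here. The number of transitions is unlimited, and the observed paths share only their one-step transition laws with the fitted model.

\section{Asymptotic analysis under dependent censoring}
Now let the $(Y_i,C_i)$ be independent and identically distributed, and write $G(s\mid y)=\pr(C\ge s\mid Y=y)$. Censoring may depend on the whole path, including its future. With the true weights, the remainder accounts for all of the bias.

\begin{proposition}\label{prop:cons}
Let $G(t\mid y)\ge g>0$ and take $G^*=G$. For every law of $Y$,
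\[
 \widehat p_k(t)-p_k(t)=-\widehat R_k(t)+o_p(1).
\]
For a given such $G$ on $\mathcal Y$, the Aalen--Johansen is consistent at all $u\le t$ under every law of $Y$ if and only if $G$ is state-determined.
\end{proposition}

The proof is in Appendix~C. Define the \emph{asymptotic bias} as the least $b\ge0$ for which $|\widehat p_k(t)-p_k(t)|\le b+o_p(1)$. Let $\mathcal P(g,\omega)$ be the class of laws, with any set of permitted transitions, such that on a set of paths of probability one
\[
 G(t\mid y)\ge g,\qquad |G(s\mid y)^{-1}-G(s\mid y')^{-1}|\le\omega,
\]
the latter whenever $s\le t$ and both $y(s-)$ and $y'(s-)$ are transient. Independent censoring has $\omega=0$.

\begin{theorem}\label{thm:bias}
Let $g,\omega\in(0,1/2]$. The supremum of the asymptotic bias over $\mathcal P(g,\omega)$ is
\begin{itemize}
\item[(i)] $\omega\{\log(1/\omega)\}^{K-1}$, up to positive factors depending only on $K$ and $g$, among processes with $K+1$ states;
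\item[(ii)] $\min(1,\omega J^{1/2})$, up to positive absolute factors, among processes whose expected number of transitions is at most $J$, for $J\ge32$;
\item[(iii)] exactly $1-g$ if neither the states nor the transitions are limited in number.
\end{itemize}
\end{theorem}

Appendix~D gives the proof. In all the lower bounds, censoring depends only on the observed past, so $p(t)$ is identified. In the example for (iii), every subject has the same probability $g$ of being observed through $t$. The complete-case proportion is then consistent, while the Aalen--Johansen misplaces nearly all the censored mass. Its robustness therefore admits no modulus of continuity that is uniform over multistate models.

The examples for (ii) and (iii) send two groups through the same states in opposite directions. The fitted Markov model treats this traffic as a random walk, which usually returns to the end from which it started. This is the principle of the counter-current heat exchanger (Mishchenko and Pshenichka, 2017; Fritz and Rivera, 2025).

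\section{Exact constants for bias and efficiency}\label{sec:const}
If dependence is measured on the hazard scale, a bias bound free of both $K$ and $J$ does exist.

\begin{theorem}\label{thm:haz}
Suppose that, given $Y$, the censoring time has a hazard between nonrandom integrable functions $0\le\lambda_-(s)\le\lambda_+(s)$. Let $\Gamma=\int_0^t(\lambda_+-\lambda_-)$ and $g=\exp(-\int_0^t\lambda_+)$. For every $n$ and every law of $Y$,
\begin{equation}\label{eq:tanh}
 \tfrac12E\|\widehat p(t)-p(t)\|_1\le\tanh(\Gamma/2)+\frac2g\Big(\frac{K+1}{n}\Big)^{1/2}.
\end{equation}
For each $\Gamma>0$ and $K\ge3$, some such law has asymptotic bias at least $(1-2/K)\tanh(\Gamma/2)$.
\end{theorem}

Finally, let $C$ be continuous and independent of $Y$, with $G(t)>0$, and let the marginal cumulative transition rates be finite. Write $f=I\{Y(t)=k\}$ and $\sigma^2=\operatorname{var}(f)$. The augmented IPCW influence function with prediction $m(s)$ has variance
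\begin{equation}\label{eq:var}
 \sigma^2+\int_0^tE[I(D>s)\{f-m(s)\}^2]\dd\{1/G(s)\}.
\end{equation}
Three choices of $m$ are relevant. The limit $P_{Y(s),k}(s,t)$ of the Markov prediction gives the asymptotic variance $V_{\rm AJ}$ of \eqref{eq:aj} (Mao, 2026, Proposition~2). The choice $E(f\mid D>s)$ gives the variance $V_{\ipcw}$ of the IPCW estimator with Kaplan--Meier weights (Bang and Tsiatis, 2000). The conditional mean of $f$ given the history gives the efficiency bound $V_{\rm eff}$ (Maltzahn et al., 2026). The simulations in Mao (2026) all favour the Aalen--Johansen over the IPCW estimator, but the ordering can be reversed.

\begin{proposition}\label{prop:var}
Under these conditions,
\[
 V_{\rm AJ}\le\{4-3G(t)\}V_{\ipcw},\qquad V_{\rm AJ}\le\{4/G(t)-3\}V_{\rm eff}.
\]
For every $G$, neither factor can be reduced.
\end{proposition}

The proofs are in Appendices~C and~D. The constants in this section are approached as $K\to\infty$. We have not determined the best constants for a fixed $K$, here or in Theorem~\ref{thm:bias}.

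\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Aalen, O. O. and Johansen, S. (1978). An empirical transition matrix for non-homogeneous Markov chains based on censored observations. \emph{Scand. J. Statist.} 5, 141--150.

Amano, K. (2009). Bounds on the size of small depth circuits for approximating majority. \emph{Proc. ICALP}.

Bang, H. and Robins, J. M. (2005). Doubly robust estimation in missing data and causal inference models. \emph{Biometrics} 61, 962--973.

Bang, H. and Tsiatis, A. A. (2000). Estimating medical costs with censored data. \emph{Biometrika} 87, 329--343.

Brody, J. and Verbin, E. (2010). The coin problem and pseudorandomness for branching programs. \emph{Proc. FOCS}.

Datta, S. and Satten, G. A. (2001). Validity of the Aalen--Johansen estimators of stage occupation probabilities and Nelson--Aalen estimators of integrated transition hazards for non-Markov models. \emph{Statist. Probab. Lett.} 55, 403--411.

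Datta, S. and Satten, G. A. (2002). Estimation of integrated transition hazards and stage occupation probabilities for non-Markov systems under dependent censoring. \emph{Biometrics} 58, 792--802.

Fritz, T. and Rivera, N. (2025). Dynamics from iterated averaging. arXiv:2508.21416.

Glidden, D. V. (2002). Robust inference for event probabilities with non-Markov event data. \emph{Biometrics} 58, 361--368.

Gunnes, N., Borgan, \O. and Aalen, O. O. (2007). Estimating stage occupation probabilities in non-Markov models. \emph{Lifetime Data Anal.} 13, 211--240.

Maltzahn, N. N., Luk\'ats, G. D. and R{\o}ysland, K. (2026). Robust estimation of occupation probabilities for coarsened multistate processes. arXiv:2606.27952.

Mao, L. (2026). Aalen--Johansen as an augmented IPCW estimator. arXiv:2611.32026.

Mishchenko, E. G. and Pshenichka, P. F. (2017). Reversible temperature exchange upon thermal contact. arXiv:1702.08845.

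Overgaard, M. (2019). State occupation probabilities in non-Markov models. arXiv:1905.13499.

Steinberger, J. (2013). The distinguishability of product distributions by read-once branching programs. \emph{Proc. IEEE Conf. Computational Complexity}.

Xu, W., Zhang, Y., Gerhard, T. and Tan, Z. (2026). Re-examining and calibrating weighted survival analysis for causal inference. arXiv:2605.15702.

Yan, T., Geskus, R. and Putter, H. (2026). Alternative representations of the Aalen--Johansen estimator of the state occupation probabilities in multi-state models. \emph{Statist. Neerland.} 80, doi:10.1111/stan.70035.
\par}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\begin{center}{\Large\bfseries Appendix}\end{center}

\section{Proof of Theorem~\ref{thm:id}}
Let $0=t_0<\cdots<t_M=t$ contain all transition times of the $n$ complete paths. Put $A_l=I+\mathrm d\widehat\Lambda(t_l)$ and $h_l(j)=\widehat P_{jk}(t_l,t)$, so that $h_{l-1}=A_lh_l$. Define
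\[
 \Delta_{il}=I(C_i\ge t_l)\big[h_l\{Y_i(t_l)\}-h_{l-1}\{Y_i(t_{l-1})\}\big].
\]
By the definition of $A_l$, these increments sum to zero over each risk set at $t_l$. They vanish in absorbing states. The integrand of $\widehat U$ is constant on $[t_l,t_{l+1})$, so
\begin{equation}\label{eq:U}
 \widehat U(t)=-\sum_{l=0}^{M-1}\xi_l\widehat P(t_l,t),\qquad
 \xi_{lj}=n^{-1}\sum_iI\{Y_i(t_l)=j\}\{W_i(t_{l+1})-W_i(t_l)\}.
\end{equation}
Summation by parts gives, for each subject,
\[
 W_i(t)I\{Y_i(t)=k\}-h_0\{Y_i(0)\}
 =\sum_{l=0}^{M-1}\{W_i(t_{l+1})-W_i(t_l)\}h_l\{Y_i(t_l)\}+\sum_{l=1}^MW_i(t_l)\Delta_{il}.
\]
Averaging over $i$ yields \eqref{eq:id} with
\begin{equation}\label{eq:R}
 \widehat R_k(t)=n^{-1}\sum_l\sum_iW_i(t_l)\Delta_{il}.
\end{equation}
Centring the weights within each risk set turns \eqref{eq:R} into \eqref{eq:rem}. If $A_l$ holds weighted proportions, the same summation by parts applies and $W_i(t_l)\Delta_{il}$ sums to zero over each risk set. This proves (ii).

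For (i), a state-determined model has constant weights in each transient risk set, so \eqref{eq:R} vanishes. Conversely, take two uncensored subjects with paths $y,y'$ in the transient state $j$ just before $s$. Suppose first that $y$ moves to $k$ at $s$ and $y'$ stays. By \eqref{eq:rem},
\[
 \widehat R_k(s)=\big[\widehat R(s-)\{I+\mathrm d\widehat\Lambda(s)\}\big]_k+\{G^*(s\mid y)^{-1}-G^*(s\mid y')^{-1}\}/4.
\]
If the remainder always vanishes, then $G^*(s\mid y)=G^*(s\mid y')$. If both paths move at $s$, or both stay, compare each with a third path that does the opposite. \qed

\section{Proof of Theorem~\ref{thm:rem}}
\subsection{The bound in terms of transitions}
Choose a subject uniformly at random. Follow its path as long as $C_i\ge t_l$, and afterwards move according to the matrices $A_l$. Call the resulting sequence $\widetilde Y_l$. Given $\widetilde Y_{l-1}=j$, the next state has the law in row $j$ of $A_l$, whether or not the subject is still at risk. Hence each pair $(\widetilde Y_{l-1},\widetilde Y_l)$ has the same law as in the Markov chain with initial law $\widehat p(0)$ and matrices $A_l$. In particular,
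\begin{equation}\label{eq:dom}
 \widehat p_j(t_l)\ge n_{lj}/n,\qquad n_{lj}=\#\{i:C_i\ge t_l,\ Y_i(t_l)=j\}.
\end{equation}
Let $X_l=h_l(\widetilde Y_l)$. Along the Markov chain, $h_l$ is a martingale ending in an indicator of mean $\widehat p_k(t)$. Since the pair laws agree,
\begin{equation}\label{eq:energy}
 n^{-1}\sum_{l,i}\Delta_{il}^2\le\sum_lE(X_l-X_{l-1})^2\le\widehat p_k(t)\{1-\widehat p_k(t)\}.
\end{equation}
In a transient risk set, the positive and negative parts of the $\Delta_{il}$ have equal sums, and $|\sum_iW_i(t_l)\Delta_{il}|$ is at most $\omega$ times that sum. The subjects who stay share one value of $\Delta_{il}$, so one of the two sums involves only subjects who move. Thus $|\widehat R_k(t)|$ is at most $\omega/n$ times the sum of $|\Delta_{il}|$ over the $n\widehat J$ observed transitions. The Cauchy--Schwarz inequality and \eqref{eq:energy} give \eqref{eq:J}.

\subsection{Large increments of a Markov prediction}
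\begin{lemma}\label{lem:markov}
Let $Z_0,\ldots,Z_M$ be a possibly inhomogeneous Markov chain on $d\ge2$ states, let $0\le f\le1$, and let $\Delta_l$ be the increments of $E\{f(Z_M)\mid Z_l\}$. For $0<\eta\le1$,
\[
 \sum_lE(|\Delta_l|-\eta)_+\le c_d\{\log(e/\eta)\}^{d-2},
\]
where $c_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $T_d(\eta)$ be the supremum of the left-hand side over all chains, all $M$ and all $f$. For $d=2$, let $v_l$ be the distance between the two values of the prediction at time $l$, and let $a,b$ be the switching probabilities at step $l$. Then $v_{l-1}=|1-a-b|v_l$ and
\[
 E|\Delta_l|\le2\max\{a(1-a),b(1-b)\}v_l\le2(v_l-v_{l-1}).
\]
Hence $T_2\le2$. We now reduce $d\ge3$ to $d-1$.

\emph{Step 1: blocks.} Write $Z_l=F_l(Z_{l-1})$, where $Z_0$ and all the variables $F_l(j)$ are independent. Let $q_l$ be the probability that the map $F_l$ is not injective, and put $q=1/(2d^2)$. Going from left to right, divide the steps into blocks. Each block is a single step with $q_l>q$, or a longest possible run with $\sum q_l\le q$. Two consecutive blocks have $\sum q_l>q$, so their composite map is injective with probability at most $e^{-q}$.

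\emph{Step 2: merging a block.} Let $\Theta$ be the sum of the $\Delta_l$ in a block. We claim that
\begin{equation}\label{eq:merge}
 \sum_{l\text{ in the block}}E(|\Delta_l|-\eta)_+\le4d\,E(|\Theta|-\eta/2)_+.
\end{equation}
Only runs need an argument. A most likely value of $F_l(j)$ has probability at least $1/d$. Since $q_l<d^{-2}$, these values are distinct for distinct $j$. Relabel the states at each time so that this value is $j$, and call $Z_l\ne Z_{l-1}$ a jump. If $F_l(j)=j'\ne j$, then $F_l(j')=j'$ with conditional probability at least $1/d$. So a jump at step $l$ has conditional probability at most $dq_l$, and these bounds sum to at most $1/2$.

Given the two endpoints of the run, the expected number of jumps is at most $2d-1$. To see this, cut the path after its last visit to the initial state, then after its last visit to the next state, and so on. There are at most $d$ segments and $d-1$ connecting jumps. Given the times and states of these cuts, each segment is the chain conditioned on an event that includes staying put. That event has probability at least $1/2$, so the segment has at most one jump on average.

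Let $e_l=\operatorname{sign}(\Delta_l)I(\text{jump at }l,\ |\Delta_l|>\eta)$ and $S=\sum_l\{e_l-E(e_l\mid Z_{l-1})\}$. Then $E(|S|\mid\text{endpoints})\le2d$ and $E|S|\le2\sum_lE|e_l|$. As $\Theta$ is a function of the endpoints, orthogonality of martingale differences gives
\[
 \sum_lE(e_l\Delta_l)=E(S\Theta)\le2d\,E(|\Theta|-\eta/2)_++\eta\sum_lE|e_l|.
\]
Thus the jumps contribute at most $2dE(|\Theta|-\eta/2)_+$ to the left of \eqref{eq:merge}. Staying contributes no more than jumping. Indeed, given $Z_{l-1}$, staying is at least as likely, and $E(|\Delta_l|;\text{stay})\le E(|\Delta_l|;\text{jump})$ because $\Delta_l$ has mean zero. This proves \eqref{eq:merge}.

\emph{Step 3: removing a state.} Call every third block free; three such choices cover all blocks. The two blocks between consecutive free blocks form a separator. Call a separator a bottleneck if its composite map is not injective. The rank of a free block is the number of free blocks from it, inclusive, to the next bottleneck or the end. The rank depends only on later separators, and it exceeds $L=\lceil q^{-1}\log(4/\eta)\rceil$ with probability at most $\eta/4$.

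For a free block, let $\Theta'$ be its prediction increment when we also condition on all the maps outside the free blocks. By independence, $\Theta$ is the conditional mean of $\Theta'$ given $Z_0$ and the maps up to the end of this block. Since $|\Theta'|\le1$, Jensen's inequality gives
\[
 E(|\Theta|-\eta/2)_+\le E\{(|\Theta'|-\eta/4)_+;\ \text{rank}\le L\}.
\]
Fix the maps outside the free blocks, and hence all ranks. For each $r\le L$, condition further on the free blocks of rank other than $r$. By Jensen's inequality, this can only increase the expected contribution of the blocks of rank $r$.

At the end of a bottleneck, the conditioned chain has at most $d-1$ possible states. Between consecutive bottlenecks, at most one block remains random. The chain observed at the ends of the bottlenecks therefore accounts for all blocks of rank $r$, except at most one before the first bottleneck and one after the last. These blocks contribute at most $2+T_{d-1}(\eta/4)$ in total. With \eqref{eq:merge}, we obtain
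\[
 T_d(\eta)\le12dL\{2+T_{d-1}(\eta/4)\},
\]
and induction completes the proof.
\end{proof}

\subsection{Crossings along non-Markov paths}
A crossing of $[a,b]$ is a time interval over which a sequence goes from at most $a$ to at least $b$, or the reverse. The number of crossings is the largest number of such intervals with no step in common.

\begin{lemma}\label{lem:cross}
Let $X_0,\ldots,X_M$ each take at most $d$ values, with $E(X_l\mid X_{l-1})=X_{l-1}$. Let $\Delta_l=X_l-X_{l-1}$, and let $\chi(x)$ be the number of crossings of $[x,x+\eta]$. Then, for a constant $c_d'$ depending only on $d$,
\[
 \int E\chi(x)\dd x\le c_d'\sum_lE\min(|\Delta_l|,\Delta_l^2/\eta).
\]
\end{lemma}

\begin{proof}
For a closed interval $H$, put $u=|\Delta_l|/\operatorname{length}(H)$ and define the cost
\[
 a_l(H)=E\big\{\min(u^2,1)I(\text{the segment from $X_{l-1}$ to $X_l$ meets }H)+\min(u^2,u)I(X_{l-1}\in H)\big\}.
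\]
We prove the following by induction on $r$. If each $X_l$ in a time window has at most $r$ possible values in the interior of $H$, then the expected number of crossings of $H$ in that window is at most $\kappa_r\sum_la_l(H)$. The sum is over the steps of the window, and $\kappa_r$ depends only on $r$. For $r=0$, every crossing contains a step over all of $H$, so $\kappa_0=1$.

For $r\ge1$, rescale so that $H=[-4,4]$, and write $a_l=a_l(H)$. Fix smooth functions $\varphi_1,\varphi_2$ with values in $[0,1]$. Let $\varphi_1$ equal one on $[-3,0]$ and vanish outside $(-4,1)$. Let $\varphi_2$ equal one on $[-2,2]$ and vanish outside $(-3,3)$. Because $E\{\varphi'(X_{l-1})\Delta_l\}=0$, Taylor's theorem gives an absolute constant $c$ such that
\begin{equation}\label{eq:bump}
 |E\varphi(X_l)-E\varphi(X_{l-1})|\le ca_l
\end{equation}
for these two functions and their reflections.

Divide the window into epochs. For an epoch starting at $s$, put $\mu=\pr(|X_s|\le3)$. The next epoch starts at the first $s'>s$, if any, with $c\sum_{s<l\le s'}a_l\ge\mu/2$. If $\mu=0$, the epoch is a single time and contains no crossing. Otherwise assume, by symmetry, that $\pr(-3\le X_s\le0)\ge\mu/2$. By \eqref{eq:bump}, $E\varphi_1(X_l)>0$ throughout the epoch. One possible value thus always lies in $(-4,1)$, leaving at most $r-1$ in $(1,2)$. As $a_l([1,2])\le64a_l$, the expected number of crossings of $[-2,2]$ within the epoch is at most $64\kappa_{r-1}$ times the cost of its steps.

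Every crossing of $H$ contains a crossing of $[-2,2]$ whose intermediate values lie in $(-2,2)$. If the latter is not within one epoch, it contains a step $s'$ that starts a new epoch. Then $|X_{s'-1}|<2$, or $|X_{s'}|<2$, or this step passes over $[-2,2]$. Applying \eqref{eq:bump} to $\varphi_2$ bounds the probability of this event by
\[
 2\Big(\mu+c\sum_{s<l\le s'}a_l\Big)+4a_{s'}\le(6c+4)\sum_{s<l\le s'}a_l.
\]
Summing over epochs proves the claim with $\kappa_r=64\kappa_{r-1}+6c+4$. Finally, take $r=d$ and use
\[
 \int a_l([x,x+\eta])\dd x=\eta E\{(u+1)\min(u^2,1)+\min(u^2,u)\}\le3E\min(|\Delta_l|,\Delta_l^2/\eta).\qedhere
\]
\end{proof}

\subsection{The bound in terms of states}
Apply Lemma~\ref{lem:cross} to $X_l=h_l(\widetilde Y_l)$, with $d=K+1$. Its right-hand side depends only on the pair laws, so Lemma~\ref{lem:markov} applies to it. Since $\min(|z|,z^2/\eta)\le(2/\eta)\int_0^\eta(|z|-v)_+\dd v$, we obtain
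\begin{equation}\label{eq:chi}
 \int E\chi(x)\dd x\le c_K''\{\log(e/\eta)\}^{K-1}\qquad(0<\eta\le1).
\end{equation}
Let $\mathcal R_l$ be the set of subjects at risk in transient states at $t_l$. While this set is nonempty, let $b_l$ be the smallest of their weights. The sets shrink and the weights in them grow, so $b_l$ is nondecreasing. Subtracting $b_l$ from the weights in \eqref{eq:R} gives
\[
 \widehat R_k(t)=\int_1^B n^{-1}\sum_i\sum_{l\in T_i(u)}\Delta_{il}\dd u,\qquad
 T_i(u)=\{l:i\in\mathcal R_l,\ b_l\le u<W_i(t_l)\}.
\]
Each $T_i(u)$ is an interval of steps, so the innermost sum is a net change in subject $i$'s prediction. On $T_i(u)$ we have $u-\omega<b_l\le u$. Hence $T_i(u),T_i(u+\omega),\ldots$ are disjoint, and at most $N=\lceil B/\omega\rceil$ of them are nonempty.

A net change of size $z$ crosses $[x,x+\eta]$ for a set of $x$ of length $(|z|-\eta)_+$. The absolute changes of $X$ over $N$ disjoint intervals of steps therefore total at most $N\eta+\int\chi(x)\dd x$. Averaging over subjects and integrating over $u\in[1,1+\omega)$ gives
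\[
 |\widehat R_k(t)|\le\omega\Big\{N\eta+\int E\chi(x)\dd x\Big\}.
\]
Taking $\eta=1/N$ in \eqref{eq:chi} proves \eqref{eq:K}. \qed

\section{Control of the augmentation term}
Let $\mathcal F_l$ be generated by the complete paths and the indicators $I(C_i\ge t_r)$, $r\le l$. Given $\mathcal F_l$, the subjects with $C_i\ge t_l$ are censored before $t_{l+1}$ independently, with probabilities $\gamma_{il}=1-G(t_{l+1}\mid Y_i)/G(t_l\mid Y_i)$. With $\xi_l$ as in \eqref{eq:U} and working functions that depend only on the paths, put
\[
 \zeta_l=\xi_l-E(\xi_l\mid\mathcal F_l),\qquad z=\sum_l\zeta_l\widehat P(t_l,t).
\]

\begin{lemma}\label{lem:aug}
With $0/0=0$, we have $E\|z\|_1^2\le E\sum_{l,j}n\zeta_{lj}^2/n_{lj}$.
\end{lemma}

\begin{proof}
Let $\pi$ be a probability vector, $A$ a stochastic matrix, and $v$ a vector that vanishes where $\pi$ does. The Cauchy--Schwarz inequality gives
\[
 \|v\|_1^2\le\sum_jv_j^2/\pi_j,\qquad \sum_k(vA)_k^2/(\pi A)_k\le\sum_jv_j^2/\pi_j.
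\]
Set $z_0=0$ and $z_{l+1}=(z_l+\zeta_l)A_{l+1}$, so that $z_M=z$. By \eqref{eq:dom} and induction, $z_l$ and $\zeta_l$ vanish where $\widehat p(t_l)$ does. Both $z_l$ and $\widehat p(t_l)$ are $\mathcal F_l$-measurable. Hence $\Phi_l=\sum_jz_{lj}^2/\widehat p_j(t_l)$ satisfies
\[
 E(\Phi_{l+1}\mid\mathcal F_l)\le\Phi_l+\sum_jE(\zeta_{lj}^2\mid\mathcal F_l)/\widehat p_j(t_l).
\]
Sum over $l$, conditionally on the paths, and use \eqref{eq:dom} and $\|z\|_1^2\le\Phi_M$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cons}}
With the true weights, the IPCW term is consistent, $\zeta_l=\xi_l$ and $\widehat U(t)=-z$. The conditional variance of $\xi_{lj}$ is at most $(ng)^{-2}\sum\gamma_{il}$, summed over the $n_{lj}$ subjects in $j$. Replace $\gamma_{il}$ by $I(t_l\le C_i<t_{l+1})$, which has that conditional mean. Lemma~\ref{lem:aug} and exchangeability then give
\[
 E\|\widehat U(t)\|_1^2\le g^{-2}E\{I(C_1<t)/N_n\},\qquad N_n=\#\{i:C_i\ge C_1,\ Y_i(C_1)=Y_1(C_1)\}.
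\]

Almost every path $y$ has $p_{y(s)}(s)>0$ for all $s<t$. Indeed, for rational $r<t$, let $a_r(y)$ be the start of the sojourn containing $r$, and let $F_{rj}(a)=\pr\{Y(r)=j,\,a_r(Y)\le a\}$. A distribution function is positive almost everywhere under its own measure. So $F_{r,y(r)}\{a_r(y)\}>0$ for all rational $r$ and almost every $y$. Given $s<t$, choose $r>s$ in the same sojourn. Then $p_{y(s)}(s)\ge F_{r,y(r)}\{a_r(y)\}>0$.

Given $(Y_1,C_1)$ with $C_1<t$, each other subject is thus counted in $N_n$ with probability at least $gp_{Y_1(C_1)}(C_1)>0$. Hence $N_n\to\infty$ almost surely, and $\widehat U(t)=o_p(1)$ by dominated convergence. Theorem~\ref{thm:id} now gives the expansion and the sufficiency.

For necessity, let $Y$ be equally likely to be $y$ or $y'$. Suppose both are in $j$ just before $s$, and only $y$ moves at $s$, to $k$. Consistency just before $s$ puts all the limiting mass in $j$. Then $\widehat p_k(s)\to G(s\mid y)/\{G(s\mid y)+G(s\mid y')\}$, which must equal $1/2$. Other pairs are handled through a third path, as in Appendix~A. \qed

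\subsection{Proof of the upper bound in Theorem~\ref{thm:haz}}
Use Theorem~\ref{thm:id} with each of the two common working functions $\exp(-\int_0^s\lambda_\pm)$. Both remainders vanish. Write $x^\pm$ for the IPCW vectors and $z^\pm$ for the corresponding $z$. The entries of $E(\xi_l\mid\mathcal F_l)$ are nonnegative for $\lambda_+$ and nonpositive for $\lambda_-$. By \eqref{eq:U} and the hazard bounds, entrywise,
\[
 x^--z^-\le\widehat p(t)\le x^+-z^+,\qquad Ex^-\ge e^{-\Gamma}p(t),\qquad Ex^+\le e^{\Gamma}p(t).
\]
Put $\varepsilon=g^{-1}\{(K+1)/n\}^{1/2}$. Then $E\|x^\pm-Ex^\pm\|_1\le g^{-1}\sum_k\{p_k(t)/n\}^{1/2}\le\varepsilon$. With $w_l=\exp(\int_0^{t_l}\lambda_+)$, we have $\gamma_{il}\le1-w_l/w_{l+1}$. For both working functions, therefore,
\[
 E(\zeta_{lj}^2\mid\mathcal F_l)\le n^{-2}n_{lj}w_{l+1}(w_{l+1}-w_l),
\]
and Lemma~\ref{lem:aug} gives $E\|z^\pm\|_1\le\varepsilon$.

Let $S^\pm=\|x^\pm-Ex^\pm\|_1+\|z^\pm\|_1$. For a set of states with true probability $\pi$ and estimate $\widehat\pi$, apply the upper envelope to the set and the lower envelope to its complement:
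\[
 \widehat\pi-\pi\le(e^\Gamma-1)\pi+S^+,\qquad \widehat\pi-\pi\le(1-e^{-\Gamma})(1-\pi)+S^-.
\]
Average these with weights $1/(1+e^\Gamma)$ and $e^\Gamma/(1+e^\Gamma)$. The nonrandom terms add to $\tanh(\Gamma/2)$. Maximizing over the set and taking expectations gives \eqref{eq:tanh}. \qed

\section{Least favourable processes}
The upper bounds in Theorem~\ref{thm:bias}(i) and (ii) follow from Proposition~\ref{prop:cons} and Theorem~\ref{thm:rem}, with $B=1/g$ and $\widehat J\le J+o_p(1)$. For (iii), \eqref{eq:dom} gives $\widehat p_j(t)\ge gp_j(t)-o_p(1)$ for every $j$, so the bias is at most $1-g$.

Each law below has finitely many paths, all observed through $t$ with positive probability. The fitted transition matrices therefore converge to the population proportions among those at risk.

\subsection{A fixed number of states}
We use an alternating formula of the kind studied by Amano (2009) and Brody and Verbin (2010). It suffices to treat $\omega\le e^{-4K}$, because $\mathcal P(g,\omega)$ grows with $\omega$. Put $w=\log(1/\omega)/(4K)\ge1$ and $a_0=1/2$. Define recursively
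\[
 r_v=\lceil w/a_{v-1}\rceil\quad(v<K),\qquad r_K=\lceil1/a_{K-1}\rceil,\qquad a_v=(1-a_{v-1})^{r_v}.
\]
Since $e^{-2a}\le1-a\le e^{-a}$ for $0\le a\le1/2$, we have $e^{-2w-1}\le a_v\le e^{-w}$ for $0<v<K$, and $a_K\ge e^{-3}$. Thus $N=\prod_vr_v\le e^{4Kw}=1/\omega$.

Build a tree with independent fair bits $x_1,\ldots,x_N$ at the leaves. A node of height $v=1,\ldots,K$ has $r_v$ children, and takes their minimum for odd $v$ and their maximum for even $v$. A child decides a minimum if it is $0$, and decides a maximum if it is $1$. Then $a_v$ is the probability that no child decides a node of height $v$. Let $\psi(\theta)$ be the probability that the root is $1$ when the bits have mean $\theta$. The chain rule gives
\[
 \psi'(1/2)=\frac{a_K}{a_0}\prod_{v=1}^K\frac{r_va_{v-1}}{1-a_{v-1}}\ge2e^{-3}w^{K-1}.
\]

The path first spells out the bits in states $0$ and $1$, with no censoring, and is back in $0$ at a time $s_0$. It then reads bit $x_l$ at time $s_l$, where $s_0<s_1<\cdots<s_N=t$. After $l<N$ bits, its state is the greatest height of an ancestor of leaf $l+1$ already decided by a completed child, or $0$ if there is none. The final state is the value of the root. A node still undecided before its last child takes that child's value. Hence each new state is a function of $l$, the preceding state and $x_l$, and only the states $0,\ldots,K$ occur.

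For $s_{l-1}<s\le s_l$, set $G(s\mid y)^{-1}=1+\omega(l-1+x_l)$. This law belongs to $\mathcal P(1/2,\omega)$. In every risk set at $s_l$, the bit $x_l$ has mean
\[
 \theta_l=\frac{1+(l-1)\omega}{2+(2l-1)\omega}\le\frac12-\frac\omega8.
\]
So $\widehat p_1(t)$ converges to the probability that the root is $1$ under independent bits with means $\theta_l$. By monotonicity this is at most $\psi(1/2-\omega/8)$, whereas $p_1(t)=\psi(1/2)$.

The derivative $\psi'(\theta)$ is the expected number of bits whose reversal changes the root. For $1/2-\omega/8\le\theta\le1/2$, the likelihood ratio to fair bits is at least $(1-\omega/4)^N\ge3/4$. Hence $\psi'(\theta)\ge3\psi'(1/2)/4$ on this interval. The bias is at least $(3/16)e^{-3}\omega w^{K-1}$, which proves Theorem~\ref{thm:bias}(i).

\subsection{Exchanging two groups}
The observed mass of a set of paths at time $s$ is the probability of that set jointly with $C\ge s$. Let $\nu_j$ be the observed mass in state $j$, and let $u_j$ be the limit of $\widehat p_j$ divided by $\nu_j$. By \eqref{eq:dom}, $u_j\ge1$.

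Suppose only the states $0$ and $K$ are occupied. An \emph{exchange} moves a group of observed mass $\alpha>0$ from $0$ to $K$, and a group of observed mass $\beta\ge\alpha$ from $K$ to $0$. No censoring occurs meanwhile. Each subject has an independent uniform label $i\in\{1,\ldots,K^2\}$. A member of either group moves one state towards its destination at each of the ticks $i,\ldots,i+K-1$ of a fixed time grid.

\begin{lemma}\label{lem:swap}
The limiting fitted transition matrix $P$ of an exchange satisfies $\nu_0P_{0K}\le2\alpha/K$. The exchange replaces $u_K$ by $u_K+\rho(u_0-u_K)$, where $0\le\rho\le2/K$.
\end{lemma}

\begin{proof}
Just before tick $\tau$, an interior state $x$ holds the ascending subjects with label $\tau-x$ and the descending subjects with label $\tau-K+x$. The net upward flow out of $x$ is positive only if the former are present and the latter absent. This happens at no more than $K$ ticks, each with flow $\alpha/K^2$. The total flow out of $0$ is $\alpha$. So the positive parts of the net upward flows, over all states and ticks, sum to at most $2\alpha$.

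Start the limiting Markov chain from the measure $\nu$. At every tick its measure equals the observed mass, so it ends in $\{0,K\}$ and its total positive drift is at most $2\alpha$. The part that starts in $0$ has total displacement $K\nu_0P_{0K}$, which cannot exceed this drift. This proves the first claim.

The new observed mass in $K$ is $\nu_K'=\nu_0P_{0K}+\nu_KP_{KK}\ge\alpha$. The new fitted mass is $u_0\nu_0P_{0K}+u_K\nu_KP_{KK}$. Hence $\rho=\nu_0P_{0K}/\nu_K'\le2/K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bias}(ii) and (iii)}
Take $Q\ge2$ equally likely groups, the first starting in $0$ and the others in $K$. Fix $g_0\in(0,1)$ and an integer $N\ge1$, and put $\theta=g_0^{1/N}$. In each round, censor the subjects in state $0$ with probability $1-\theta$, and then exchange their group with the next one in cyclic order. The next group has been censored no more often, so $\beta\ge\alpha$.

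After $QN$ rounds, each path has made $2NK$ transitions and has $G(t\mid y)=g_0$. At all times the weights differ by at most $(1-\theta)/g_0$. Before each exchange, $\nu_0\ge g_0/Q$ and $(u_0-1)\nu_0\le1-g_0$, so that $u_0-u_K\le Q(1-g_0)/g_0$. Censoring in state $0$ leaves $u_K$ unchanged. By Lemma~\ref{lem:swap}, the final $u_K$ is at most $1+2Q^2N(1-g_0)/(Kg_0)$. Since $p_K(t)=1-1/Q$ and the final $\nu_K$ is $g_0(1-1/Q)$,
\begin{equation}\label{eq:low}
 p_K(t)-\lim_n\widehat p_K(t)\ge(1-g_0)(1-1/Q)(1-2Q^2N/K).
\end{equation}

For (iii), take $g_0=g$ and $N$ so large that $(1-\theta)/g\le\omega$. Let $K\to\infty$ and then $Q\to\infty$.

For (ii), take $N=\lfloor\min\{(J/32)^{1/2},1/\omega\}\rfloor$, $Q=2$ and $K=16N$. Each path has $32N^2\le J$ transitions. Because $2(1-2^{-1/N})\ge1/N\ge\omega$, some $g_0\in[1/2,1)$ satisfies $(1-\theta)/g_0=\omega$. Then $N\omega\le g_0^{-1}\log(1/g_0)\le4(1-g_0)$. By \eqref{eq:low}, the bias is at least $(1-g_0)/4\ge N\omega/16$, which has the stated order. \qed

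\subsection{Sharpness in Theorem~\ref{thm:haz}}
Let $\alpha=1/(1+e^\Gamma)$. Start in $K$ with probability $\alpha$ and in $0$ otherwise. Over an initial period, censor only the subjects in $0$, with cumulative hazard $\Gamma$. Then $\nu_0=\nu_K=\alpha$, $u_0=e^\Gamma$ and $u_K=1$. Exchange the two groups. Now $p_K(t)=\alpha e^\Gamma$, while Lemma~\ref{lem:swap} bounds the limit of $\widehat p_K(t)$ by $\alpha\{1+2(e^\Gamma-1)/K\}$. The difference is at least $(1-2/K)\tanh(\Gamma/2)$. \qed

\subsection{Proof of Proposition~\ref{prop:var}}
Let $m(s)=P_{Y(s),k}(s,t)$. Passing to the limit in $\widehat p(t)=\widehat p(s)\widehat P(s,t)$ gives $Em(s)=Ef$. Also $m(s)=f$ on $D\le s$. Given $D>s$, the variables $m(s)\in[0,1]$ and $f$ therefore have a common mean $\pi$, and
\[
 E[\{f-m(s)\}^2\mid D>s]\le E\{|f-m(s)|\mid D>s\}\le2\min(\pi,1-\pi)\le4\pi(1-\pi).
\]
By \eqref{eq:var}, $V_{\rm AJ}\le4V_{\ipcw}-3\sigma^2$. The same formula gives $V_{\ipcw}\le\sigma^2/G(t)$ and $V_{\rm eff}\ge\sigma^2$, and both inequalities follow.

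For sharpness, start in $0$ or $K$ with equal probability, exchange the two groups during $(s_0,t)$, and take $k=K$. Independent censoring does not alter the limiting transition matrices. Lemma~\ref{lem:swap} thus gives $P_{K0}=P_{0K}\le2/K$, the equality holding because both states have probability $1/2$ before and after the exchange. Since $f=I\{Y(0)=0\}$, we have $|f-m(s)|\ge1-2/K$ for $s\le s_0$. Hence
\[
 V_{\rm eff}=\tfrac14,\qquad V_{\ipcw}=\frac1{4G(t)},\qquad V_{\rm AJ}\ge\tfrac14+(1-2/K)^2\{1/G(s_0)-1\}.
\]
Let $K\to\infty$ and $s_0\uparrow t$. \qed

\end{document}
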